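\documentclass[aps,nofootinbib,prd,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mmax}{m_{\rm max}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{On the range of non-unitary neutrino mixing in seesaw schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Heavy isosinglet neutrinos make the mixing matrix of the light
  neutrinos non-unitary. The deviation is a triangular matrix with nine
  real parameters, four of which enter the vacuum oscillations of
  electron and muon neutrinos. We determine which values a type-I
  seesaw can produce. For any number $h$ of singlets and any light and
  heavy masses we give a necessary and sufficient condition, exact at
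  tree level. Up to an error of at most ten times the ratio of the
  largest light mass to the smallest heavy mass, the allowed region is
  independent of the heavy spectrum and is defined by one rank
  inequality. For a given light mass matrix this leaves $1,3,6,8,9$
  free parameters for $h=2,3,4,5,\geq 6$. We show that electron and
  muon neutrino oscillations in matter generically determine all of
  them, while the numbers entering in vacuum are $1,3,4,4,4$. With four
  singlets, a generic allowed deviation from unitarity fixes the
  Majorana phases up to a twofold ambiguity, once the light masses are
  given.
\end{abstract}

\maketitle

\section{Introduction}

The smallness of neutrino masses has a simple explanation if they are
induced by the exchange of neutral heavy leptons, as in the type-I
seesaw mechanism~\cite{seesaw,SV}. These gauge singlets also mix with
the doublet neutrinos. When they are too heavy to be produced, weak
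decays and oscillations are governed by a $3\times3$ block $N$ of the
full mixing matrix, and this block is not unitary.

The standard description of the effect is that of Escrihuela, Forero,
Miranda, T\'ortola and Valle~\cite{EFMTV} (see also~\cite{Xing}). For
any number of singlets they write $N=\alpha U$, with $U$ unitary and
$\alpha$ lower triangular. They conclude that experiments with electron
and muon neutrinos involve only four of the nine real parameters in
$\alpha$, namely $\alpha_{11}$, $\alpha_{22}$ and the complex
$\alpha_{21}$. Their argument uses only the unitarity of the full mixing
matrix, and their probabilities refer to vacuum. In a seesaw scheme the
singlets must also generate the observed light masses, and this restricts
$\alpha$. The following is known about the allowed values.
\begin{enumerate}
\item Unitarity of the full matrix gives inequalities such as
  $|\alpha_{21}|^2\leq(1-\alpha_{11}^2)(1-\alpha_{22}^2)$~\cite{EFMTV2}.
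  More generally, no singular value of $N$ exceeds one, and one extra
  state is needed for each singular value below
  one~\cite{Bielas,Flieger}. This counting makes no use of the masses.
\item With at most three singlets, the dimension-five and dimension-six
  operators contain enough information to reconstruct the
  model~\cite{Broncano}.
\item Large mixing requires a cancellation in the light mass matrix,
  which is naturally provided by an approximate lepton
  number~\cite{MV,KS,MPW}. The resulting correlations are known for
  two~\cite{Gavela} and three~\cite{Ohlsson,FM} singlets, and for
  particular textures such as the minimal inverse
  seesaw~\cite{Malinsky}. The global analysis of Ref.~\cite{Blennow}
  accordingly treats two singlets, three singlets, and a general case
  with no correlations from the light masses.
\item Recently Qamar~\cite{Qamar} obtained exact inequalities on
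  mass-weighted mixings, valid for unequal heavy masses. They are
  necessary conditions and apply to at most three singlets.
\item The Casas--Ibarra parametrization~\cite{CI} and its extension to
  all orders~\cite{Donini} generate the solutions of the seesaw
  relation. They involve an unknown complex orthogonal matrix, so they
  do not directly tell whether a given $\alpha$ occurs.
\end{enumerate}

Here we find the allowed set of $\alpha$ for every number of singlets
and every mass spectrum, without assuming any symmetry or texture. We
first give an exact necessary and sufficient condition,
Eq.~(\ref{eq:exact}). We then show that, with an explicit and negligible
error, it reduces to a bound on the rank in Eq.~(\ref{eq:hmin}), in which
the heavy masses do not appear. The known patterns for two and three
singlets are special cases. To our knowledge the general criterion, the
error bound and the general classification for four and five singlets
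are new. Finally we establish how many of the remaining parameters enter
oscillations of electron and muon neutrinos, in vacuum and in matter.
All results are analytic, and no new fit to data is attempted. The longer
derivations are collected in the appendix.

\section{The formalism}

Consider three doublet neutrinos and $h$ singlets. At tree level the
type-I seesaw mass matrix $\mathcal M$ is complex symmetric, with a
vanishing doublet--doublet block. It is diagonalized by a unitary matrix,
$\mathcal U^T\mathcal M\,\mathcal U=\diag(\hat m,M)$, where
\begin{equation}
\hat m=\diag(m_1,m_2,m_3),\qquad
M=\diag(M_1,\ldots,M_h),\qquad M_1\geq\cdots\geq M_h>0 .
\end{equation}
The charged current involves the first three rows $(N\;\;S)$ of
$\mathcal U$~\cite{SV}, which obey
\begin{equation}
NN^\dagger+SS^\dagger=I,\qquad N\hat mN^T+SMS^T=0 .
\label{eq:seesaw}
\end{equation}
There are no further constraints. Given a solution of
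Eq.~(\ref{eq:seesaw}), one may complete $(N\;\;S)$ to a unitary
$\mathcal U$, and then
$\mathcal U^*\diag(\hat m,M)\,\mathcal U^\dagger$ is a mass matrix of
seesaw form.

We take $N$ invertible, as the data require, and write it as in
Ref.~\cite{EFMTV},
\begin{equation}
N=\alpha\,U,\qquad
\alpha=\begin{pmatrix}\alpha_{11}&0&0\\ \alpha_{21}&\alpha_{22}&0\\
\alpha_{31}&\alpha_{32}&\alpha_{33}\end{pmatrix},\qquad \alpha_{ii}>0 .
\end{equation}
It is useful to define
\begin{equation}
X=(\alpha^\dagger\alpha)^{-1}-I,\qquad m=U\hat m\,U^T,\qquad
\Theta=\alpha^{-1}S .
\label{eq:defs}
\end{equation}
Since $\alpha^{-1}$ is the Cholesky factor of $I+X$, the Hermitian matrix
$X$ and the triangular matrix $\alpha$ determine each other. In terms of
the matrix $\eta$ of Ref.~\cite{Blennow}, $X=2\eta+\mathcal O(\eta^2)$.
With no expansion in the mixing, Eq.~(\ref{eq:seesaw}) becomes
\begin{equation}
\Theta\Theta^\dagger=X,\qquad \Theta M\Theta^T=-m .
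\label{eq:master}
\end{equation}
Our task is to describe the set $\cD(m,M)$ of positive semidefinite
matrices $X$ for which Eq.~(\ref{eq:master}) has a solution $\Theta$.

Oscillation data require $\rank m\geq2$, and Eq.~(\ref{eq:master})
requires $h\geq\rank m$. We assume both throughout. We write
$\|\cdot\|$ for the largest singular value, so that $\|m\|=\mmax$ is the
largest light mass, and we set
\begin{equation}
\epsilon=\frac{\mmax}{M_h}.
\end{equation}
For $\mmax<0.5$~eV~\cite{KATRIN} and $M_h>100$~GeV one has
$\epsilon<5\times10^{-12}$. Equation~(\ref{eq:master}) keeps its form
under $\Theta\to R\Theta$, $X\to RXR^\dagger$, $m\to RmR^T$ with $R$
unitary. In derivations we may therefore take $X$ diagonal, with
eigenvalues $x_1\geq x_2\geq x_3$.

\section{Allowed non-unitary mixing matrices}
\label{sec:exact}

Let $X\geq0$ have rank $r$, and write $X=ZZ^\dagger$ with $Z$ a
$3\times r$ matrix. Our first result is the following.

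\emph{The matrix $X$ belongs to $\cD(m,M)$ if and only if $r\leq h$, the
light mass matrix has the form $m=ZAZ^T$, and the singular values
$a_1\geq\cdots\geq a_r$ of the $r\times r$ matrix $A$ satisfy}
\begin{equation}
M_i\;\geq\;a_i\;\geq\;M_{i+2(h-r)},\qquad i=1,\ldots,r,
\label{eq:exact}
\end{equation}
\emph{with the convention $M_j=0$ for $j>h$.}

Indeed, the solutions of $\Theta\Theta^\dagger=ZZ^\dagger$ are
$\Theta=iZW$, where $W$ is any $r\times h$ matrix with $WW^\dagger=I$.
The second relation in Eq.~(\ref{eq:master}) then reads $m=ZAZ^T$ with
\begin{equation}
A=WMW^T .
\label{eq:compress}
\end{equation}
As $Z$ has independent columns, $A$ is fixed by $m$ and $Z$, and it is
symmetric. We show in Appendix~\ref{app:inter} that a symmetric matrix
has the form~(\ref{eq:compress}) precisely when Eq.~(\ref{eq:exact})
holds.

If all three light neutrinos are massive, then $r=3$ and the $a_i^2$ are
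the eigenvalues of $X^{-1}m\,(X^*)^{-1}m^*$, a matrix built from
low-energy quantities alone. The complete list of conditions is then
\begin{equation}
\begin{array}{lll}
h=3:\quad & a_i=M_i ,&\\
h=4:& a_i\leq M_i,\quad & a_1\geq M_3,\quad a_2\geq M_4 ,\\
h=5:& a_i\leq M_i, & a_1\geq M_5 ,\\
h\geq6:& a_i\leq M_i .&
\end{array}
\label{eq:list}
\end{equation}
The first line is an all-orders form of the reconstruction discussed in
Ref.~\cite{Broncano}. For $h>3$ the heavy masses can no longer be
reconstructed, and the other lines contain everything that $N$ and
$\hat m$ imply about them.

We will need one simple consequence,
\begin{equation}
x_k\leq\epsilon\qquad\text{whenever}\qquad 2k>h .
\label{eq:small}
\end{equation}
To see this, take $X$ diagonal and suppose $x_k>0$. The first $k$ rows of
$\Theta$ are $TW$, with $T=\diag(\sqrt{x_1},\ldots,\sqrt{x_k})$ and
$WW^\dagger=I$. Equation~(\ref{eq:master}) gives
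$\|WMW^T\|\leq\mmax/x_k$. On the other hand, the
inequalities~(\ref{eq:exact}) for this $k\times k$ matrix give
$\|WMW^T\|\geq M_{1+2(h-k)}\geq M_h$. For $h\leq3$, closely related
bounds were obtained in Ref.~\cite{Qamar}.

\section{Constraints from the number of singlets}
\label{sec:rank}

Equation~(\ref{eq:exact}) is sensitive to eigenvalues of $X$ of order
$\epsilon$ or smaller, far below any experimental reach. For
phenomenology one needs the shape of $\cD(m,M)$ at a coarser resolution.
To describe it, define the integer
\begin{equation}
h_{\rm min}(X)=\rank\begin{pmatrix} m & X\\ X^T&0\end{pmatrix}=2r+s .
\label{eq:hmin}
\end{equation}
Here $r=\rank X$, and $s$ is the rank of the bilinear form $v^Tm\,v'$ on
the space of vectors with $v^TX=0$. The second equality is seen in a
basis where
\begin{equation}
X=\begin{pmatrix}T^2&0\\0&0\end{pmatrix},\qquad
m=\begin{pmatrix}m_{AA}&m_{BA}^T\\ m_{BA}&m_{BB}\end{pmatrix},
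\label{eq:blocks}
\end{equation}
with $T$ a positive diagonal $r\times r$ matrix. Row and column
operations with the two copies of $T^2$ remove every block of $m$ except
$m_{BB}$, whose rank is $s$. We also define the closed cone
\begin{equation}
\cC_h=\{X\geq0:\;h_{\rm min}(X)\leq h\},
\label{eq:cone}
\end{equation}
which depends on $m$ but not on $M$. Our second result is that this cone
approximates the exact allowed set in both directions.

\emph{For every $h$ and every heavy spectrum $M$:}
\begin{align}
&\text{for each } X_0\in\cC_h \text{ there is an } X\in\cD(m,M)
\text{ with } \|X-X_0\|\leq4\epsilon, \label{eq:inner}\\
&\text{for each } X\in\cD(m,M) \text{ there is an } X_0\in\cC_h
\text{ with } \|X-X_0\|\leq10\epsilon. \label{eq:outer}
\end{align}

Equation~(\ref{eq:inner}) is proved in Appendix~\ref{app:construct}, and
Eq.~(\ref{eq:outer}) in Appendices~\ref{app:23} and~\ref{app:45}. The
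order of the error cannot be improved. The point $X_0=0$ lies in $\cC_h$,
while Eq.~(\ref{eq:master}) implies $\|X\|\geq\mmax/M_1$, which equals
$\epsilon$ for degenerate singlets.

For singlets above the weak scale, the allowed region is therefore
$\cC_h$ to better than $10^{-10}$, however hierarchical the heavy masses
and however tuned the couplings. In this sense $h_{\rm min}(X)$ is the
least number of heavy singlets that can produce both the light masses and
a given deviation from unitarity. Unitarity alone would give
$r$~\cite{Bielas,Flieger}. The construction in
Appendix~\ref{app:construct} explains the difference. Each non-unitary
direction in flavour space needs a pair of singlets. These pairs generate
all of $m$ except the block $m_{BB}$, which takes $s$ further singlets.

\begin{table}[t]
\centering
\begin{tabular}{|c|l|c|c|}
\hline
$\;h\;$ & \ condition on $X\geq0$ & \ in matter\ \ & \ in vacuum\ \ \\
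\hline
2 & \ $X=yy^\dagger$ with
    $y\propto\sqrt{m_a}\,u_a\pm i\sqrt{m_b}\,u_b$ & 1 & 1\\
3 & \ $X=yy^\dagger$ with $y^T\adj(m)\,y=0$ & 3 & 3\\
4 & \ $v^TX=0$ and $v^Tm\,v=0$ for some $v\neq0$\ \ & 6 & 4\\
5 & \ $\det X=0$ & 8 & 4\\
$\geq6$ & \ none & 9 & 4\\
\hline
\end{tabular}
\caption{The cones $\cC_h$, and the number of real parameters beyond
  those in $m$ that enter electron and muon neutrino oscillations for
  generic $m$. The number in matter is the dimension of $\cC_h$. Here
  $\adj(m)$ is the matrix of cofactors. For $h=2$, $u_a$ and $u_b$ are
  the columns of $U$ for the two massive light neutrinos.}
\label{tab:cones}
\end{table}

The cones are listed in Table~\ref{tab:cones}. They follow from
$2r+s\leq h$ and $s\leq3-r$. For $h\geq6$ there is no condition. For
$h=5$ the only condition is $r\leq2$, which leaves eight parameters.

For $h=4$, a matrix of rank two must have $s=0$, so that its null vector
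$v$ obeys $v^Tm\,v=0$. All matrices of lower rank are allowed, and they
too admit such a $v$, because a complex quadratic form in two or more
variables has a nontrivial zero. The direction of $v$ lies on a complex
curve, with two real parameters. For each $v$ the matrices with $v^TX=0$
have four more, giving six in total. The minimal inverse seesaw of
Ref.~\cite{Malinsky} corresponds to the special case $m\,v=0$, which
requires a massless neutrino and has four parameters.

For $h=3$ one needs $X=yy^\dagger$ and, if $y\neq0$, $\det m_{BB}=0$.
This determinant is proportional to $y^T\adj(m)\,y$. The direction of $y$
thus lies on a complex curve, and its length is a third parameter. For
$h=2$ and $y\neq0$ one needs $m_{BB}=0$. This means that $v^Ty$ is one of
the two linear factors of the quadratic form $v^Tm\,v$, so only the
length of $y$ is free. These last two patterns are those found with an
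approximate lepton number in Refs.~\cite{Gavela,FM}.
Equation~(\ref{eq:outer}) shows that giving up the symmetry cannot move
$X$ away from them by more than $10\epsilon$.

\section{Seesaw non-unitarity in neutrino oscillations}
\label{sec:osc}

We now ask how many of these parameters enter oscillations of electron
and muon neutrinos. In matter of constant density the probabilities
are~\cite{EFMTV2,Blennow2}
\begin{equation}
P_{\beta\gamma}=|\cA_{\gamma\beta}|^2,\qquad
\cA=\alpha\,e^{-iHL}\alpha^\dagger,\qquad H=H_0+V\,\Omega,
\label{eq:prob}
\end{equation}
where
\begin{equation}
H_0=\frac{m\,m^\dagger}{2E_\nu},\qquad
\Omega=\diag(\alpha_{11}^2,0,0)-\kappa\,\alpha^\dagger\alpha,\qquad
V=\sqrt2\,G_Fn_e,\qquad \kappa=\frac{n_n}{2n_e}.
\label{eq:ham}
\end{equation}
We use the same normalization as Ref.~\cite{EFMTV}.\footnote{Event rates
  involve further factors that depend on how fluxes and cross sections
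  are calibrated~\cite{Blennow3}. The statements in this section concern
  the information contained in Eq.~(\ref{eq:prob}), and are not
  sensitivity estimates.}
A subscript $(2)$ will denote the $e$--$\mu$ block of a matrix. Because
$\alpha$ is triangular,
\begin{equation}
\cA_{(2)}=\alpha_{(2)}\,\big[e^{-iHL}\big]_{(2)}\,\alpha_{(2)}^\dagger .
\label{eq:A2}
\end{equation}
For $V=0$ the only new parameters are those in $\alpha_{(2)}$, which is
the observation of Ref.~\cite{EFMTV}. In matter the third row of $\alpha$
is known to enter through the neutral current
potential~\cite{EFMTV2,Blennow2}, and this has been used to constrain
it~\cite{DeepCore}. To count parameters one must also know that no
combination of them drops out. This is our third result, proved in
Appendix~\ref{app:matter}.

\emph{Fix $E_\nu$, $\kappa\neq0$ and the light masses, with the three
$|\Delta m^2_{ij}|$ nonzero and distinct. Suppose that $\alpha_{21}\neq0$
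and that the first two rows of $N$ have no vanishing entry. Then
$P_{ee}$, $P_{\mu\mu}$ and $P_{\mu e}$, as functions of $L$ at $V=0$,
determine $U$ and $\alpha_{(2)}$ up to rephasings of the rows and columns
of $N$. As functions of $L$ and of $V$ in any interval $[0,V_0)$, they
determine the third row of $\alpha$ as well. The only possible exception
occurs when}
\begin{equation}
(\alpha_{31},\alpha_{32})
=\rho\,\big((H_0)_{\tau e},(H_0)_{\tau\mu}\big)
\label{eq:exception}
\end{equation}
\emph{for some complex $\rho$, and it consists of the twofold ambiguity
$\rho\to\rho^*$.}

For generic $m$ these hypotheses hold at generic points of each $\cC_h$.
The number of new parameters in matter is therefore the dimension of
$\cC_h$, as given in Table~\ref{tab:cones}.

For the vacuum case we must project $\cC_h$ on the $e$--$\mu$ block.
From Eq.~(\ref{eq:defs}),
\begin{equation}
X_{ee}=\frac1{\alpha_{11}^2}-1,\qquad
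X_{\mu e}=-\frac{\alpha_{21}}{\alpha_{11}^2\alpha_{22}},\qquad
X_{\mu\mu}=\frac{\alpha_{11}^2+|\alpha_{21}|^2}
{\alpha_{11}^2\alpha_{22}^2}-1,
\end{equation}
and therefore
\begin{equation}
\Delta\equiv(1-\alpha_{11}^2)(1-\alpha_{22}^2)-|\alpha_{21}|^2
=\alpha_{11}^2\alpha_{22}^2\det X_{(2)} .
\end{equation}

Consider first $h\leq3$. The smaller eigenvalue of $X_{(2)}$ is at most
$x_2$, so Eq.~(\ref{eq:small}) gives the exact bound
\begin{equation}
0\leq\Delta\leq\epsilon\,\Tr X_{(2)} .
\end{equation}
The modulus of $\alpha_{21}$, and with it the zero-distance conversion
probability $\alpha_{11}^2|\alpha_{21}|^2$, is thus fixed by
$\alpha_{11}$ and $\alpha_{22}$. For $h=3$ nothing else is fixed.
Provided $m_{ee}m_{\mu\mu}\neq m_{e\mu}^2$, the condition
$y^T\adj(m)\,y=0$ is a quadratic equation for $y_\tau$, which can be
solved for any $y_e$ and $y_\mu$. Hence $\alpha_{11}$, $\alpha_{22}$ and
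the phase of $\alpha_{21}$ are free, and they determine the third row of
$\alpha$ up to the choice of root. For $h=2$ only the overall size of $X$
remains.

Consider next $h\geq4$. Given any $X_{(2)}\geq0$ and any
$\zeta\in\mathbb C^2$, the matrix
\begin{equation}
X=\begin{pmatrix}X_{(2)}&-X_{(2)}\zeta^*\\
-\zeta^TX_{(2)}&\;\zeta^TX_{(2)}\zeta^*\end{pmatrix}
\label{eq:taurow}
\end{equation}
is positive semidefinite and obeys $v^TX=0$ with
$v=(\zeta_e,\zeta_\mu,1)^T$. Since $\rank m\geq2$, the polynomial
$v^Tm\,v$ is not constant in $\zeta$, so it has a zero. It follows that
four singlets already reach every $\alpha_{(2)}$ permitted by unitarity.
This completes Table~\ref{tab:cones}. In particular, vacuum oscillations
of electron and muon neutrinos cannot distinguish four singlets from any
larger number, whereas matter effects can in principle. For $\Delta>0$,
Eq.~(\ref{eq:taurow}) is the general element of $\cC_5$, and with
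$v^Tm\,v=0$ it is the general element of $\cC_4$. It can be used as it
stands in fits of these two schemes.

\section{Bounds from a measurement of non-unitarity}

Suppose that a deviation from unitarity is observed. A direct test of the
hypothesis of $h\leq5$ singlets follows from Eq.~(\ref{eq:outer}). For
any mass scale $\Lambda>0$, let $\sigma_1\geq\cdots\geq\sigma_6$ be the
singular values of
\begin{equation}
\begin{pmatrix} m/\Lambda & X\\ X^T&0\end{pmatrix}.
\end{equation}
Replacing $X$ by the $X_0$ of Eq.~(\ref{eq:outer}) changes this matrix by
at most $10\epsilon$ in norm and makes its rank at most $h$. Hence
$\sigma_{h+1}\leq10\epsilon$, that is,
\begin{equation}
M_h\leq\frac{10\,\mmax}{\sigma_{h+1}} .
\label{eq:massbound}
\end{equation}
For instance, $\sigma_{h+1}=10^{-4}$ and $\mmax=0.1$~eV would require
either more than $h$ singlets or a singlet no heavier than $10$~keV.

As an illustration, recall that the muon entries of $X$ are the most
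tightly constrained~\cite{Blennow}. Suppose that they vanish, and that
the $e$--$\tau$ block has rank two. Then $h_{\rm min}=4$ if
$m_{\mu\mu}=0$, and $h_{\rm min}=5$ otherwise. For normal ordering
\begin{equation}
|m_{\mu\mu}|\geq m_3|U_{\mu3}|^2-m_2\,(1-|U_{\mu3}|^2),
\end{equation}
which is positive if $|U_{\mu3}|^2\geq0.4$ and $m_2/m_3<2/3$. In that
case five heavy singlets are necessary and sufficient, although unitarity
alone would require only two.

\subsection{Majorana phases}

The counting in Table~\ref{tab:cones} is at fixed $m$, including the
Majorana phases, on which oscillation probabilities do not depend
directly. For $h\leq4$ the conditions in the table relate these phases to
$\alpha$. Write $U=U_0\diag(e^{i\phi_1},e^{i\phi_2},e^{i\phi_3})$, with
$U_0$ in a fixed phase convention. For four singlets and $X$ of rank two,
the direction of $v$ is fixed by $\alpha$, and $v^Tm\,v=0$ reads
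\begin{equation}
\sum_{i=1}^3 m_i\,(U_0^Tv)_i^2\;e^{2i\phi_i}=0 .
\label{eq:triangle}
\end{equation}
Phases solving this equation exist if and only if the lengths
$\ell_i=m_i|(U_0^Tv)_i|^2$ can form a triangle,
\begin{equation}
2\max_i\ell_i\leq\ell_1+\ell_2+\ell_3 .
\end{equation}
This test of the four-singlet seesaw involves only quantities that
conserve lepton number. If it is passed and no $\ell_i$ vanishes, the
triangle is fixed up to a reflection. Both physical Majorana phases
$2(\phi_i-\phi_j)$ are then determined by $\alpha$, $U_0$ and the light
masses, up to a twofold ambiguity. A link between non-unitarity and
Majorana phases is familiar for two and three singlets~\cite{Gavela,FM}.
We see that it persists for four, and that it is absent for five or more,
since $\cC_h$ is then independent of $m$.

\subsection{Radiative corrections}

Our statements are exact for the tree-level mass matrix. At one loop, and
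to leading order in the mixing, the second relation in
Eq.~(\ref{eq:master}) keeps its form with $M_j$ replaced by $w_jM_j$,
where $w_j$ is a known function of $M_j$~\cite{GL,LMP}. For $w_j\neq0$
the results of Secs.~\ref{sec:exact} and~\ref{sec:rank} then hold with
the masses $|w_j|M_j$, the signs being absorbed in the columns of
$\Theta$. The cones $\cC_h$ do not depend on the heavy masses, so they
are unchanged at this order. We make no claim about higher orders. We
have also not imposed perturbativity of the Yukawa couplings, which
limits the size of $X$ when the singlets are very heavy.

\section{Summary}

The triangular parametrization of Ref.~\cite{EFMTV} covers all deviations
from unitarity, but a seesaw scheme with a given number of singlets
produces only some of them. We have found exactly which ones, for
arbitrary light and heavy masses, in Eq.~(\ref{eq:exact}). Up to
$10\,\mmax/M_h$, the answer is that the rank in Eq.~(\ref{eq:hmin}) must
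not exceed the number of singlets.

This sharpens the four-parameter description of experiments with electron
and muon neutrinos. In vacuum the four parameters are independent if and
only if there are at least four singlets. In matter the number of new
parameters is $1,3,6,8$ or $9$ for two, three, four, five or more
singlets, and generically none of them is redundant. A measurement of
non-unitarity would thus give a lower bound on the number of heavy
neutrinos, and for up to four of them it would also constrain the
Majorana phases.

\appendix
\section{Seesaw constraints on the mixing matrix}

\subsection{Interlacing conditions}
\label{app:inter}

We show that a complex symmetric $r\times r$ matrix $A$, with $r\leq h$,
equals $WMW^T$ for some $W$ with $WW^\dagger=I$ if and only if
Eq.~(\ref{eq:exact}) holds. The argument combines two classical results
of matrix theory. Let $d=h-r$.

Suppose first that $A=WMW^T$, and complete $W$ to a unitary matrix. Then
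$A$ is obtained by deleting $d$ rows and $d$ columns from a matrix with
singular values $M_i$. Deleting one row or one column replaces singular
values $\sigma_i$ by $\sigma_i'$ with
$\sigma_i\geq\sigma_i'\geq\sigma_{i+1}$, where the lists are padded with
zeros~\cite{Thompson,HJ}. After $2d$ deletions we obtain
Eq.~(\ref{eq:exact}).

For the converse we use the theorem of Fan and Pall~\cite{FanPall,HJ} in
its real form. If $\lambda_1\geq\cdots\geq\lambda_h$ and
$\beta_1\geq\cdots\geq\beta_r$ satisfy
\begin{equation}
\lambda_j\geq\beta_j\geq\lambda_{j+d},\qquad j=1,\ldots,r,
\label{eq:FP}
\end{equation}
there is a real $r\times h$ matrix $O$ with $OO^T=I$ and
$O\diag(\lambda)\,O^T=\diag(\beta)$. We choose for the $\lambda$'s the
numbers $M_1,-M_2,M_3,\ldots$ and for the $\beta$'s the numbers
$a_1,-a_2,a_3,\ldots$, each set arranged in decreasing order.

For $j\leq\lceil r/2\rceil$ we have $\beta_j=a_{2j-1}$ and
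$\lambda_j=M_{2j-1}$. Moreover $\lambda_{j+d}$ equals $M_{2j-1+2d}$ if
$2j-1+2d\leq h$, and is negative otherwise. So Eq.~(\ref{eq:FP}) follows
from Eq.~(\ref{eq:exact}) with $i=2j-1$.

The remaining indices are $j=r+1-k$ with $1\leq k\leq\lfloor r/2\rfloor$.
Here $\beta_j=-a_{2k}$ and $\lambda_{j+d}=-M_{2k}$. Moreover $\lambda_j$
equals $-M_{2k+2d}$ if $2k+2d\leq h$, and is positive otherwise. So
Eq.~(\ref{eq:FP}) follows from Eq.~(\ref{eq:exact}) with $i=2k$.

Finally, $\diag(\lambda)=Q_1MQ_1^T$, where $Q_1$ is a permutation matrix
multiplied by phases $1$ or $i$. The Takagi factorization, with the same
use of phases, gives $A=Q_2\diag(\beta)\,Q_2^T$ with $Q_2$ unitary. Then
$W=Q_2OQ_1$ has the required properties.

\subsection{Construction of the heavy neutrino couplings}
\label{app:construct}

We prove Eq.~(\ref{eq:inner}). Given $X_0\in\cC_h$, set to zero all its
eigenvalues that do not exceed $\epsilon$, and call the result $X_0'$.
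Each eigenvalue removed lowers $r$ by one and adds one row and one column
to $m_{BB}$, which raises $s$ by at most two. Hence $X_0'\in\cC_h$. We
write $X_0'$ and $m$ as in Eq.~(\ref{eq:blocks}), where now
$\|T^{-1}\|^2\leq1/\epsilon$ and $2r+s\leq h$. The Takagi factorization
gives $m_{BB}=CC^T$, where $C$ has $s$ columns and $\|C\|^2\leq\mmax$.

Choose $r$ disjoint pairs $(j,k)$ of heavy states and $s$ further states
$l$. Let $f_1,\ldots,f_h$ be the standard row vectors of $\mathbb C^h$.
Define $r\times h$ matrices $E_\pm$ and an $s\times h$ matrix $E_0$ with
rows
\begin{equation}
E_+:\ \frac{\sqrt{M_k}\,f_j+i\sqrt{M_j}\,f_k}{\sqrt{M_j+M_k}},\qquad
E_-:\ \frac{\sqrt{M_j+M_k}}{2M_jM_k}
\big(\sqrt{M_k}\,f_j-i\sqrt{M_j}\,f_k\big),\qquad
E_0:\ \frac{f_l}{\sqrt{M_l}} .
\end{equation}
They satisfy
\begin{equation}
E_+ME_+^T=E_-ME_-^T=0,\qquad E_+ME_-^T=I,\qquad
E_0ME_0^T=I,\qquad E_0ME_\pm^T=0 .
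\label{eq:witt}
\end{equation}
In addition $E_+E_+^\dagger=I$, $E_0E_\pm^\dagger=0$,
$\|E_-\|\leq1/M_h$ and $\|E_0\|^2\leq1/M_h$. The matrix $E_-E_+^\dagger$
is diagonal, with entries $(M_k-M_j)/(2M_jM_k)$ of modulus at most
$1/(2M_h)$. Now set
\begin{equation}
\Theta=\begin{pmatrix}T\\0\end{pmatrix}E_+\;-\;J\,T^{-1}E_-
\;+\;i\begin{pmatrix}0\\C\end{pmatrix}E_0,\qquad
J=\begin{pmatrix}\frac12m_{AA}\\ m_{BA}\end{pmatrix},
\label{eq:theta}
\end{equation}
and call the three terms $\Theta_+$, $\Theta_-$ and $\Theta_0$. From
Eq.~(\ref{eq:witt}),
\begin{equation}
\Theta M\Theta^T=
-\begin{pmatrix}\frac12m_{AA}&0\\ m_{BA}&0\end{pmatrix}
-\begin{pmatrix}\frac12m_{AA}&m_{BA}^T\\ 0&0\end{pmatrix}
-\begin{pmatrix}0&0\\0&CC^T\end{pmatrix}=-m ,
\end{equation}
so that $X=\Theta\Theta^\dagger$ belongs to $\cD(m,M)$. Furthermore
\begin{equation}
X-X_0'=\big(\Theta_-\Theta_+^\dagger+\Theta_+\Theta_-^\dagger\big)
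+\Theta_-\Theta_-^\dagger+\Theta_0\Theta_0^\dagger .
\end{equation}
The diagonal matrix $E_-E_+^\dagger$ commutes with $T$, so $T$ cancels in
$\Theta_-\Theta_+^\dagger$. With $\|J\|\leq\mmax$ this gives
$\|\Theta_-\Theta_+^\dagger\|\leq\epsilon/2$. We also have
$\|\Theta_-\|^2\leq\epsilon^2\|T^{-1}\|^2\leq\epsilon$ and
$\|\Theta_0\|^2\leq\epsilon$. Thus $\|X-X_0'\|\leq3\epsilon$, and
$\|X-X_0\|\leq4\epsilon$.

When the two masses in each pair are equal, Eq.~(\ref{eq:theta}) is a
linear seesaw~\cite{linear} with $r$ quasi-Dirac neutrinos, supplemented
by $s$ ordinary seesaw singlets. The large term $\Theta_+$ conserves
lepton number, and the other two vanish with $m$. Every point of $\cC_h$
is therefore reached, within $4\epsilon$, by a model with an approximate
lepton number.

\subsection{Application to the $3+2$ and $3+3$ schemes}
\label{app:23}

In proving Eq.~(\ref{eq:outer}) we use an elementary fact. If $q_1\neq0$,
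then
\begin{equation}
q_0+2q_1z+q_2z^2\quad\text{has a root with}\quad |z|\leq|q_0/q_1| .
\label{eq:root}
\end{equation}
This is clear if $q_0q_2=0$. Otherwise it follows from
$1/z_1+1/z_2=-2q_1/q_0$. We take $X\in\cD(m,M)$ diagonal, and denote the
basis vectors by $e_1,e_2,e_3$.

Let $h\leq3$. Equation~(\ref{eq:small}) gives $x_2\leq\epsilon$. If also
$x_1\leq\epsilon$ we choose $X_0=0$. Otherwise let $y=\sqrt{x_1}\,e_1$,
so that $\|X-yy^\dagger\|\leq\epsilon$. Since
$2\leq\rank m\leq r\leq h$, there are two cases.

If $r=2$ and $h=3$, then $m=ZAZ^T$ has rank two and the same range as
$X$. Hence $y$ lies in the range of $m$ and $\adj(m)\,y=0$. We may take
$X_0=yy^\dagger$.

If $r=h$, Eq.~(\ref{eq:exact}) gives $a_i=M_i$. We restrict all matrices
to the range of $X$, on which $m=X^{1/2}AX^{1/2}$ is invertible. Then
\begin{equation}
|y^Tm^{-1}y|=|(A^{-1})_{11}|\leq\frac1{M_h}.
\end{equation}
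Choose a unit vector $n$ in this range with
$|n^Tm^{-1}y|=|m^{-1}y|\geq\sqrt{x_1}/\mmax$. By Eq.~(\ref{eq:root})
there is a vector $y'=y+zn$ with $y'^Tm^{-1}y'=0$ and
$|z|\leq\epsilon/\sqrt{x_1}$. For $h=3$ this condition is
$y'^T\adj(m)\,y'=0$. For $h=2$ it is
$y'\propto\sqrt{m_a}\,u_a\pm i\sqrt{m_b}\,u_b$. In both cases
$X_0=y'y'^\dagger$ lies in $\cC_h$, and
\begin{equation}
\|X-X_0\|\leq\epsilon+2\sqrt{x_1}\,|z|+|z|^2\leq4\epsilon .
\end{equation}

\subsection{Application to the $3+4$ and larger schemes}
\label{app:45}

For $h\geq6$ we take $X_0=X$. For $h=5$, Eq.~(\ref{eq:small}) gives
$x_3\leq\epsilon$, and we take $X_0=\diag(x_1,x_2,0)$.

Let $h=4$, so that again $x_3\leq\epsilon$. If $x_2\leq2\epsilon$ we take
$X_0=\diag(x_1,0,0)$. If $x_3=0$, the form $m=ZAZ^T$ implies $m\,e_3=0$,
so $X$ itself lies in $\cC_4$. It remains to treat $x_2>2\epsilon$ and
$x_3>0$. Then $A_{ij}=m_{ij}/\sqrt{x_ix_j}$, and Eq.~(\ref{eq:exact})
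gives $a_2\geq M_4$.

The upper $2\times2$ block of $A$ has norm at most $\mmax/x_2<M_4/2$.
Removing it changes each singular value by less than $M_4/2$, and leaves
\begin{equation}
A'=\begin{pmatrix}0&w\\ w^T&A_{33}\end{pmatrix},\qquad
w=(A_{13},A_{23})^T .
\end{equation}
The second singular value of $A'$ is therefore at least $M_4/2$, and in
particular $w\neq0$. The first is at least $|A_{33}|$. Their product is
$|w|^2$, as one sees by rotating $w$ onto a coordinate axis. Hence
$|w|^2\geq|A_{33}|M_4/2$, or
\begin{equation}
\frac{|m_{13}|^2}{x_1}+\frac{|m_{23}|^2}{x_2}\geq\frac{M_4}{2}\,|m_{33}| .
\end{equation}
Let $i\in\{1,2\}$ label the larger term on the left, and $j$ the other.
Then $m_{i3}\neq0$ and
\begin{equation}
\left|\frac{m_{33}}{m_{i3}}\right|\leq\frac{4|m_{i3}|}{x_iM_4}
\leq\frac{4\epsilon}{x_i}.
\end{equation}
By Eq.~(\ref{eq:root}) there is a vector $v=e_3+ze_i$ with $v^Tm\,v=0$
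and $|z|\leq4\epsilon/x_i$. The matrix
\begin{equation}
X_0=x_i\,(e_i-ze_3)(e_i-ze_3)^\dagger+x_j\,e_je_j^\dagger
\end{equation}
obeys $v^TX_0=0$, so it lies in $\cC_4$. The only nonzero entries of
$X_0-X$ are the $(i,3)$ and $(3,i)$ entries, of modulus
$x_i|z|\leq4\epsilon$, and the $(3,3)$ entry $x_i|z|^2-x_3$. The latter
has modulus at most $8\epsilon$, because $x_i>2\epsilon$. Therefore
$\|X-X_0\|\leq(4+4\sqrt2)\,\epsilon<10\epsilon$. This completes the proof
of Eq.~(\ref{eq:outer}).

\subsection{Reconstruction from oscillation probabilities}
\label{app:matter}

Let $N$ satisfy the hypotheses of Sec.~\ref{sec:osc}, and let
$N'=\alpha'U'$ give the same three probabilities. Denote by $\omega_i$
and $\psi_i$ the eigenvalues and orthonormal eigenvectors of $H$. Then
\begin{equation}
P_{\beta\gamma}=\sum_{i,j}g_i\,g_j^*\,e^{-i(\omega_i-\omega_j)L},\qquad
g_i=(\alpha\psi_i)_\gamma\,(\alpha\psi_i)_\beta^* .
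\end{equation}
At $V=0$ one has $g_i=N_{\gamma i}N_{\beta i}^*$, which is nonzero for
$\beta,\gamma\in\{e,\mu\}$. For small enough $V$ the $g_i$ remain
nonzero, and the frequencies of both $H$ and $H'$ stay close to their
distinct vacuum values. Equality of the probabilities for all $L$ then
forces $\omega_i'=\omega_i+c$, with $c$ independent of $i$, and
$g_i'g_j'^*=g_ig_j^*$ for $i\neq j$. These products fix $(g_1,g_2,g_3)$
up to a common phase. In the two survival channels the $g_i$ are
positive, so that phase is trivial. Consequently
\begin{equation}
\cA'_{(2)}=e^{-icL}\,D\,\cA_{(2)}D^\dagger,
\end{equation}
where $D$ is a diagonal phase matrix. Both $c$ and $D$ may depend on $V$,
but not on $L$.

At $L=0$ this reads
$\alpha'_{(2)}\alpha'^\dagger_{(2)}
=D\alpha_{(2)}\alpha_{(2)}^\dagger D^\dagger$.
Rephase the first two rows of $N'$ so that $D=I$ at $V=0$. Uniqueness of
the Cholesky factor gives $\alpha'_{(2)}=\alpha_{(2)}$. Since
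$\alpha_{21}\neq0$, $D$ must then be proportional to $I$ for every $V$.
Equation~(\ref{eq:A2}) now gives
$[e^{-i(H'-c)L}]_{(2)}=[e^{-iHL}]_{(2)}$. Comparing the first and second
orders in $L$, and using $\Tr(H'-c)=\Tr H$, we find
\begin{equation}
H'_{(2)}=H_{(2)}+cI,\qquad b'b'^\dagger=b\,b^\dagger,\qquad
H'_{\tau\tau}=H_{\tau\tau}+c,
\label{eq:match}
\end{equation}
where $b=(H_{e\tau},H_{\mu\tau})^T$.

At $V=0$ the two spectra coincide, so $c=0$, and $b'$ differs from $b$ by
a phase. After rephasing the third row of $N'$ we have $H_0'=H_0$, so
that $U'$ equals $U$ up to column phases. This proves the statement in
vacuum.

For $V>0$, write $a=(\alpha_{31},\alpha_{32})$. By Eq.~(\ref{eq:ham}),
the first relation in Eq.~(\ref{eq:match}) becomes
$\kappa V(a^\dagger a-a'^\dagger a')=cI$. A difference of two positive
semidefinite $2\times2$ matrices of rank at most one cannot be definite,
so $c=0$. The third relation then gives $\alpha_{33}'=\alpha_{33}$.

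Finally, $b=b_0+Vb_1$ and $b'=b_0+Vb_1'$, with
$b_1=-\kappa\,\alpha_{33}\,a^\dagger$ and likewise for $b_1'$. Here
$b_0\neq0$, since otherwise $(0,0,1)^T$ would be an eigenvector of $H_0$
and the first row of $N$ would contain a zero. At order $V$, the second
relation in Eq.~(\ref{eq:match}) gives
$(b_1'-b_1)\,b_0^\dagger+b_0\,(b_1'-b_1)^\dagger=0$. Hence
$b_1'=b_1+it\,b_0$ with $t$ real. At order $V^2$ it gives
$b_1'=e^{i\varphi}b_1$. If $t=0$, then $a'=a$ and $\alpha'=\alpha$. If
$t\neq0$, the two relations force $b_1=\xi b_0$ with $|\xi+it|=|\xi|$,
so that $b_1'=\xi^*b_0$. This is the case described in
Eq.~(\ref{eq:exception}), and the proof is complete.

\end{document}
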